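\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lip}{C_{\mathrm{Lip}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{The minimax delay of locally private\\ online change point detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online detection of a change in a Lipschitz regression function under $\alpha$-local differential privacy. We determine the minimax detection delay up to constants that depend only on the dimension and the design. The result covers every jump size and noise level when $\alpha\le 1$, and every $\alpha\in(0,\infty]$ when the jump is no larger than the noise level. It improves both the upper and the lower bound of Berrett and Yu (2021). Our procedure needs no bound on the regression function, which gives a polynomial gain when the noise is small. The lower bound holds for all sequentially interactive mechanisms. We also identify the privacy level at which the non-private delay is recovered, and show that no single procedure is optimal for all jump sizes.
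\end{abstract}

\section{Introduction}

In online change point detection, observations arrive one at a time and an alarm should be raised soon after their distribution changes. The streams monitored in medicine, finance and network security often consist of personal records. Local differential privacy (LDP) protects such records by having each individual randomise their own before release. \citet{BY} began the study of online detection under this constraint, in nonparametric regression. Their work leaves two questions open:

$\bullet$ what the exact order of the smallest possible delay is;

$\bullet$ and how this order approaches the non-private one as the constraint is relaxed.

The raw data are independent pairs $(X_i,Y_i)\in[0,1]^d\times\mathbb R$, $i\ge1$. The regression functions $m_i(x)=\E(Y_i\mid X_i=x)$ are $\Lip$-Lipschitz and the noise is $\sigma$-sub-Gaussian. After an unknown time $\Delta$, the regression function moves by at least $\kappa$ in supremum norm. The probability of ever raising a false alarm must not exceed $\gamma\in(0,1/4]$.

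The statistician sees only outputs $Z_i\sim Q_i(\cdot\mid X_i,Y_i,Z_1,\dots,Z_{i-1})$, with values in standard Borel spaces. Such a sequentially interactive mechanism is $\alpha$-LDP if
\[
Q_i(A\mid x,y,z_1,\dots,z_{i-1})\le e^\alpha\, Q_i(A\mid x',y',z_1,\dots,z_{i-1})
\]
for all values of the arguments. The value $\alpha=\infty$ means that there is no constraint. Public randomness is covered by this definition, since the first individual can draw and release it. A \emph{procedure} is an $\alpha$-LDP mechanism together with a stopping time $\widehat t$ of its outputs.

For $\alpha\le1$, fixed $\Lip$ and $\|m_i\|_\infty\le M_0$, Theorems 1 and 2 of \citet{BY} give upper and lower bounds on the delay of respective orders
\begin{equation}\label{eq-old}
\frac{M_0^2+\sigma^2\log(2+\sigma/\kappa)}{\alpha^2\kappa^{2+2d}}\log\frac{\Delta}{\kappa^{2d}\gamma}
\qquad\text{and}\qquad
\frac{\sigma^2}{\alpha^2\kappa^{2+2d}}\log\frac1\gamma .
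\end{equation}
The first is for the best choice of their tuning parameters, and the second is for small $\gamma$. We show that neither is sharp. To state the correct order, put
\[
\rho=\sigma/\kappa,\qquad a=\log(e+\rho),\qquad N=\max\{1,(\Lip/\kappa)^d\},\qquad K=(e^\alpha-1)(1-e^{-\alpha}).
\]
Thus $N$ counts the places where a change can hide, and $K\asymp\alpha^2$ for $\alpha\le1$. Define
\[
\tau_0=N(1+\rho^2),\qquad \tau_1=\tau_0+\frac{N^2}{K}(1+\rho^2a),\qquad \tau_2=\tau_1+\frac{N^2}{K}\rho^2\log N,\qquad R=\Bigl\lceil \frac{N\tau_0}{\tau_2}\Bigr\rceil,
\]
and
\begin{equation}\label{eq-D}
\D(\lambda)=\min\bigl\{\tau_1(\lambda+\log N),\ \tau_2(\lambda+\log R)\bigr\},\qquad \Delta_0=\D\bigl(\log(1/\gamma)\bigr).
\end{equation}
If $\alpha\le1$ or $\kappa\le\sigma$, then under a signal-to-noise condition the minimax delay has order
\begin{equation}\label{eq-rate}
\epsilon(\Delta)=\D\Bigl(\log\frac{\Delta}{\gamma\Delta_0}\Bigr).
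\end{equation}
For example, when $\sigma$ and $\Lip$ are fixed, $\kappa$ is small and $\alpha\le1$,
\begin{equation}\label{eq-classical}
\epsilon(\Delta)\asymp\frac{\log(1/\kappa)}{\alpha^2\kappa^{2+2d}}\,\log\frac{\Delta}{\gamma\Delta_0},
\qquad \Delta_0\asymp\frac{\log(1/\kappa)\log(1/\gamma)}{\alpha^2\kappa^{2+2d}}.
\end{equation}

Throughout, $c$ and $C$ are positive constants that depend at most on $d$ and on the design constant $c_{\min}$ of Assumption~\ref{as-setup}. Multiplying $N$ by a constant changes the rates above only by constant factors, so we may round $N$ to a convenient integer. The function $\D$ is increasing and $\D(\lambda)/\lambda$ is non-increasing. In particular,
\begin{equation}\label{eq-sublinear}
\epsilon(\Delta)\le\Delta_0\{1+\log(\Delta/\Delta_0)\},\qquad \Delta\ge\Delta_0 .
\end{equation}

\subsection{Summary of contributions and related literature}

As far as we know, the bounds in \eqref{eq-old} were the best available for this problem. Later work on change points under LDP includes offline localisation in networks \citep{LBY} and between known distributions \citep{Yadav}. Detection with a trusted curator is studied by \citet{Cummings} and \citet{Xie}, among others.

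Firstly, we construct a procedure with delay \eqref{eq-rate} that requires no bound $M_0$. Several of its ingredients are known. Its channel is built on the optimised unary encoding of \citet{Wang}. Pooling cells with random signs comes from sketching \citep{CCF}. The gain from shared randomness or interaction in private testing is shown by \citet{ACFST}, \citet{BB} and \citet{KBY}. Locating a mean roughly before truncating, and reducing data modulo a period, appear in private Gaussian estimation \citep{GRS,JKMW}.

Secondly, we prove a matching lower bound. We use contraction inequalities of the type in \citet{DJW}, and their device of hiding a mean in rare large values. We also use the second moment method \citep{IS} and the disjoint window argument of \citet{Lai}. Non-private lower bounds that grow with the horizon are given by \citet{HV} and \citet{SR}. The main new step is a second moment bound for interactive mechanisms when the null hypothesis is itself a high-dimensional mixture.

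In addition, we show that not knowing $\kappa$ can cost a factor $\log(1/\kappa)$. \citet{CCV} found a logarithmic cost of private adaptation in density estimation.

\section{Methodology}\label{sec-method}

Let $s=(\sigma^2+\kappa^2)^{1/2}$. In this section and in the proof of Theorem~\ref{thm-upper} we take $N=\lceil16\sqrt d\,\Lip/\kappa\rceil^d$. We partition $[0,1]^d$ into equal cubes $A_1,\dots,A_N$, called cells. Each $m_i$ varies by at most $\kappa/16$ on a cell.

\medskip\noindent\textbf{The privacy mechanism.} Every individual uses the following channel once.

\begin{defn}\label{def-channel}
Let $E_1,\dots,E_r$ partition the sample space, and let $\varphi$ be a function with $|\varphi|\le\Phi$. A label is a pair $(j,v)$ with $1\le j\le r$ and $v\in\{\pm2^{-l}\Phi:l=0,1,\dots\}$. If the datum $U$ lies in $E_j$ and $\varphi(U)\neq0$, take the label $(j,v)$ with $\varphi(U)/v\in(1/2,1]$ and mark it with probability $\varphi(U)/v$. Draw independent bits $b_{j,v}$, with mean $1/2$ for a marked label and mean $b_\alpha=1/(e^\alpha+1)$ for all other labels. Release
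\[
Z(j)=\sum_v v\,\frac{b_{j,v}-b_\alpha}{1/2-b_\alpha},\qquad j=1,\dots,r.
\]
\end{defn}

Lemma~\ref{lem-channel} shows that this channel is $\alpha$-LDP and that $Z(j)$ is unbiased for $\varphi(U)\mathbf 1\{U\in E_j\}$. To handle unbounded responses we fold the real line. Put
\[
B_1^2=10^5(\kappa^2+\sigma^2a),\qquad B_2^2=B_1^2+10^5\sigma^2\log N,\qquad \Pi_0=2B_2+10^5s/\gamma .
\]
Draw a public random number $\Pi$ such that $1/\Pi$ is uniform on $[1/(2\Pi_0),1/\Pi_0]$. Let $W$ be the triangular wave with $W(y)=y$ for $|y|\le\Pi/2$ and $W(y+\Pi)=-W(y)$. For $B\in\{B_1,B_2\}$, let $W_B$ be $W$ truncated to $[-B,B]$. This function is $1$-Lipschitz, equals the identity on $[-B,B]$, and satisfies $|W_B(y)|=\min\{B,\dist(y,\Pi\mathbb Z)\}$.

\medskip\noindent\textbf{The change point detection method.} A pilot stage estimates the mass of each cell and the position of its responses modulo $2\Pi$. Two monitors then run side by side. Below, $C_*$ is a large constant depending on $c_{\min}$.

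\begin{defn}[Pilot]\label{def-pilot}
Cut the circle $\mathbb R/2\Pi\mathbb Z$ into equal arcs of length between $8s$ and $16s$. Take $\lceil C_*\log(N\Pi_0/(s\gamma))\rceil$ blocks of $\lceil C_*(N+N^2/K)\rceil$ individuals. They apply Definition~\ref{def-channel} with $\varphi=\Phi=1$ and the sets $A_j\times\text{arc}$. For each cell and each pair of adjacent arcs, add the two corresponding outputs, average within blocks, and take the median over blocks. For each $j$ select the pair with the largest median. Let $c_j$ be its midpoint, and let $\widehat p_j$ be the larger of its median and $c_{\min}/(2N)$.
\end{defn}

\begin{defn}[Monitor with parameters $(r,\tau,B)$]\label{def-monitor}
Split the cells into $r$ groups of at most $q=\lceil N/r\rceil$ cells, and draw public independent uniform signs $\chi_{l,j}$. Round $k=1,2,\dots$ consists of $\ell_k=\lceil600\log(r(k+1)/\gamma)\rceil$ blocks of $n=\lceil C_*\tau\rceil$ individuals. In block $l$ of every round, individuals apply Definition~\ref{def-channel} with the partition given by the groups, and with
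\[
\varphi(x,y)=\chi_{l,j}\,W_B(y-c_j)/\widehat p_j\quad(x\in A_j),\qquad \Phi=2NB/c_{\min}.
\]
For a given group, let $\overline Z_{k,l}$ be the average of its outputs in block $l$ of round $k$. Raise an alarm at the end of round $k+2$ if, for some group,
\[
\#\bigl\{l\le\ell_k:\ |\overline Z_{k+2,l}-\overline Z_{k,l}|>\kappa/8\bigr\}>\ell_k/10 .
\]
\end{defn}

After the pilot, individuals are assigned alternately to the monitors with parameters $(N,\tau_1,B_1)$ and $(R,\tau_2,B_2)$. We let $\widehat t$ be the time of the first alarm. The only feedback to individuals is one announcement of $(c_j,\widehat p_j)_{j\le N}$.

The monitors correspond to the two terms of \eqref{eq-D}. The first tests each cell separately and pays $\log N$ for multiplicity. The second pays only $\log R$. However, truncation biases add up within a group, so it needs the higher truncation level $B_2$.

\section{Theory}

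\subsection{Assumptions}

\begin{assumption}[Setup]\label{as-setup}
The pairs $(X_i,Y_i)$ are independent. The $X_i$ have a common law $\mu$ on $[0,1]^d$, which is at least $c_{\min}\in(0,1]$ times Lebesgue measure. Each $m_i$ is $\Lip$-Lipschitz, and $\E[e^{u\{Y_i-m_i(X_i)\}}\mid X_i]\le e^{u^2\sigma^2/2}$ for all $u\in\mathbb R$.
\end{assumption}

This is the model of \citet{BY} on the unit cube, without the bound $M_0$. As in their paper, the law of the noise may depend on both $i$ and $X_i$.

\begin{assumption}[No change point]\label{as-no}
All the $m_i$ equal one function $m_-$.
\end{assumption}

\begin{assumption}[One change point]\label{as-one}
We have $m_i=m_-$ for $i\le\Delta$ and $m_i=m_+$ for $i>\Delta$, where $\|m_+-m_-\|_\infty\ge\kappa$.
\end{assumption}

\begin{assumption}[Signal-to-noise ratio]\label{as-snr}
We have $\Delta\ge C_{\mathrm{SNR}}\max\{\Delta_0,\,N^2K^{-1}\log N\}$, where $C_{\mathrm{SNR}}$ is large enough in terms of $d$ and $c_{\min}$.
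\end{assumption}

When $\kappa\le\sigma$, the maximum in Assumption~\ref{as-snr} equals $\Delta_0$. Let $\mathcal P_\infty$ be the class of laws satisfying Assumptions~\ref{as-setup} and~\ref{as-no}, and $\mathcal P_\Delta$ the class satisfying Assumptions~\ref{as-setup} and~\ref{as-one}. A procedure is \emph{valid} if $\PP(\widehat t<\infty)\le\gamma$ under every law in $\mathcal P_\infty$. This implies $\PP(\widehat t\le\Delta)\le\gamma$ under every law in $\mathcal P_\Delta$.

\subsection{The minimax delay with privatised data}

\begin{thm}\label{thm-upper}
Let $\alpha\in(0,\infty]$ and $\kappa,\sigma,\Lip>0$. The procedure of Section~\ref{sec-method} is $\alpha$-LDP and valid. For every $\Delta$ satisfying Assumption~\ref{as-snr} and every law in $\mathcal P_\Delta$,
\[
\PP\bigl\{\Delta<\widehat t\le\Delta+C\epsilon(\Delta)\bigr\}\ge1-\gamma .
\]
\end{thm}

\begin{thm}[Lower bound]\label{thm-lower}
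Suppose that $\alpha\le1$ or $\kappa\le\sigma$. Every valid procedure has the following properties.
\begin{itemize}
\item[(i)] For every $T\ge\Delta_0$ there are $\Delta\in[T,2T]$ and a law in $\mathcal P_\Delta$ under which
\[
\PP\bigl\{\widehat t>\Delta+c\,\epsilon(\Delta)\bigr\}\ge1/2 .
\]
\item[(ii)] If $\gamma\le c$ and $\Delta\le c\Delta_0$, then $\PP(\widehat t\le2\Delta)\le\gamma^{1/4}$ under some law in $\mathcal P_\Delta$.
\item[(iii)] If $\Delta\le c\tau_1\log(1/\gamma)$, then $\PP(\widehat t<\infty)\le\gamma^{1/4}$ under some law in $\mathcal P_\Delta$.
\end{itemize}
These statements remain true if all classes are restricted to $\|m_i\|_\infty\le2\kappa$.
\end{thm}

Thus the minimax delay over $\Delta\in[T,2T]$ has order $\epsilon(T)$ whenever $T$ satisfies Assumption~\ref{as-snr}, and one procedure attains it for all such $T$. A range of $\Delta$ is needed in (i), because a procedure can spend its whole false alarm budget near one time. Part (i) also bounds the expected delay from below. Part (ii) shows that, for $\kappa\le\sigma$ and small $\gamma$, Assumption~\ref{as-snr} is necessary up to a constant for a delay of at most $\Delta$.

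We now compare with \eqref{eq-old}, taking $\alpha\le1$, $\Lip$ fixed and $\kappa$ small. Since $M_0\ge\kappa/2$, our delay never has larger order than the earlier upper bound.

$\bullet$ Let $\sigma$, $M_0$ and $\gamma$ be fixed and $\Delta\asymp\Delta_0$. By \eqref{eq-classical}, the earlier lower bound is too small by a factor $\log(1/\kappa)$. The earlier upper bound is too large by a factor $\log\{1/(\alpha\kappa)\}$.

$\bullet$ If $\sigma^2\log(1/\kappa)\lesssim\kappa^2$, then $\epsilon(\Delta)\asymp\alpha^{-2}\kappa^{-2d}\log\{\Delta/(\gamma\Delta_0)\}$. For $M_0\asymp1$ this improves the earlier upper bound by a factor of order at least $\kappa^{-2}$.

$\bullet$ Part (iii) shows that Assumption 4 of \citet{BY} should be read with their squared truncation level in place of $\max\{\sigma^2,M_0^2\}$. Take $\sigma=M_0=\alpha=1$ and $\gamma=\kappa$. As printed, that assumption allows $\Delta\asymp\kappa^{-2-2d}\log(1/\kappa)$, whereas detection requires $\Delta\gtrsim\kappa^{-2-2d}\log^2(1/\kappa)$. With this reading, it implies our Assumption~\ref{as-snr}.

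The proof of Theorem~\ref{thm-lower} rests on the fact that a conditional mean can be moved by shifting mass at different heights. We use three, of orders $\sigma$, $\sigma\sqrt a$ and $\sigma\sqrt{a+\log N}$. The change is placed at the middle height, in one random cell. The null hypothesis contains small random exchanges between the heights, which preserve the mean. These exchanges mask any pooled statistic that ignores one of the heights. The procedure must therefore either find the cell, or accept both the privacy noise of the largest height and the sampling noise of the smallest.

Like the procedure of \citet{BY}, ours is tuned with a lower bound on the jump. This cannot be avoided without loss.

\begin{prop}\label{prop-adapt}
Let $\sigma=\Lip=1$, $\alpha\le1$, $\gamma\le c$ and $T=\lceil\alpha^{-2}\gamma^{-4d-5}\rceil$. For every valid procedure there are $\kappa\in[\gamma^2,\gamma]$, $\Delta\in[T,2T]$ and a law in the corresponding class $\mathcal P_\Delta$ such that Assumption~\ref{as-snr} holds and
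\[
\PP\bigl\{\widehat t>\Delta+c\log(1/\kappa)\,\epsilon(\Delta)\bigr\}>\gamma .
\]
\end{prop}

\subsection{The minimax delay with non-private data}

Let $\kappa\le\sigma$. For $\alpha=\infty$ we have $\tau_0=\tau_1=\tau_2$, and our theorems give the minimax delay
\[
\epsilon(\Delta)\asymp\frac{N\sigma^2}{\kappa^2}\log\frac{N\Delta}{\gamma\Delta_0}.
\]
This closes the logarithmic gap between Theorems 3 and 4 of \citet{BY}.

The function $\D$ has its non-private order if and only if $K\gtrsim N\log(e+\sigma/\kappa)$. Indeed, this condition is equivalent to $\tau_1\asymp\tau_0$, which clearly suffices. Conversely, put $x=\tau_2/\tau_0\ge\tau_1/\tau_0$. Since $R\ge N/x$, the second term of \eqref{eq-D} is at least $x/(1+\log x)$ times the non-private value $\tau_0(\lambda+\log N)$ for $\lambda\ge1$. The first term is $\tau_1/\tau_0$ times that value.

\section{Conclusions}

We have found the minimax delay up to constants for $\alpha\le1$, and for all $\alpha$ when $\kappa\le\sigma$. The logarithm caused by truncation is intrinsic to the private problem, while the size of the regression function plays no role.

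Some questions remain. When both $\alpha>1$ and $\kappa>\sigma$, Theorem~\ref{thm-upper} applies but we do not claim that it is sharp. When $\kappa>\sigma$, we have not shown that the second term of Assumption~\ref{as-snr} is needed. We also do not know whether the single round of feedback can always be removed, or what the exact cost of adapting to $\kappa$ is.

\appendix

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Privacy follows from Lemma~\ref{lem-channel}, since $|\varphi|\le\Phi$ for every outcome of the pilot. Write $p_j=\mu(A_j)\ge c_{\min}/N$. For every $x\in A_j$,
\begin{equation}\label{eq-s}
\E[\{Y_i-m_i(x)\}^2\mid X_i\in A_j]\le\sigma^2+\kappa^2/256\le s^2 .
\end{equation}

\noindent\textbf{Step 1: the pilot.} Suppose that no change occurs during the pilot. Fix $x_j\in A_j$, and let $I_j$ be the image on the circle of $[m_-(x_j)-4s,\,m_-(x_j)+4s]$. By \eqref{eq-s}, a response from $A_j$ falls in $I_j$ with probability at least $0.9$.

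By Lemma~\ref{lem-channel}, the sum of two outputs for cell $j$ has variance at most $16p_j+44/K\le C(N+N^2/K)p_j^2$. So each block average is within $0.1p_j$ of its mean with probability at least $3/4$. By Hoeffding's inequality and a union bound, with probability at least $1-\gamma/4$ this holds in more than half of the blocks, for every cell and every pair of adjacent arcs.

On this event all medians for cell $j$ are at most $1.1p_j$. Some pair of arcs contains $I_j$, and its median is at least $0.8p_j$. A pair disjoint from $I_j$ has median at most $0.2p_j$. The selected pair therefore meets $I_j$, so $c_j$ is within $20s$ of $m_-(x_j)$ on the circle. Adding a multiple of $2\Pi$ to $c_j$ does not change the procedure, so we may assume
\begin{equation}\label{eq-pilot}
0.8p_j\le\widehat p_j\le1.1p_j,\qquad |m_--c_j|\le21s\ \text{ on }A_j .
\end{equation}
From now on we condition on $\Pi$ and on a pilot satisfying \eqref{eq-pilot}.

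\medskip\noindent\textbf{Step 2: one comparison.} Fix a monitor and put $\theta_{i,j}=\E[W_B(Y_i-c_j)\mid X_i\in A_j]$. By \eqref{eq-s}, the corresponding conditional variance is at most $s^2$, and
\begin{equation}\label{eq-rough}
|\theta_{i,j}-W_B(m_i(x)-c_j)|\le s,\qquad x\in A_j .
\end{equation}
We have $|W_B(y)-y|\le2(|y|-B)_+$ and $B^2\ge10^5\sigma^2(a+\log q)$. Hence, if $|m_i-c_j|\le B/2$ on $A_j$,
\begin{equation}\label{eq-fine}
\bigl|\theta_{i,j}-\E[m_i(X_i)-c_j\mid X_i\in A_j]\bigr|\le4\int_{B/2}^\infty e^{-y^2/(2\sigma^2)}\,dy\le6\sigma e^{-B^2/(8\sigma^2)}\le\frac{\kappa}{100q}.
\end{equation}

Suppose that round $k$ precedes the change and that round $k+2$ lies on one side of it. Fix a group and $l\le\ell_k$. For each cell $j$ of the group, let $\delta_j$ be $p_j/\widehat p_j$ times the difference between the averages of $\theta_{i,j}$ over block $l$ in rounds $k+2$ and $k$. Let $|\delta|$ be the Euclidean norm of this vector.

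Given the signs, $\overline Z_{k+2,l}-\overline Z_{k,l}$ has mean $\sum_j\chi_{l,j}\delta_j$. By \eqref{eq-pilot} and \eqref{eq-rough}, $|\theta_{i,j}|\le22s$ before the change, and $|\theta_{i,j}|\le24s+1.1|\delta_j|$ throughout both blocks. Lemma~\ref{lem-channel} thus bounds the conditional variance by
\begin{equation}\label{eq-var}
\frac Cn\Bigl(Nqs^2+N|\delta|^2+\frac{N^2B^2}{K}\Bigr)\le\frac{C}{C_*}(\kappa^2+|\delta|^2).
\end{equation}
Here we used $q\tau_0\le2\tau$, $N\le\tau$ and $N^2B^2/K\le10^5\kappa^2\tau$, which hold for both monitors. The comparisons for different $l$ are independent.

\medskip\noindent\textbf{Step 3: false alarms.} If both rounds precede the change, \eqref{eq-fine} gives $\sum_j|\delta_j|\le\kappa/40$. By \eqref{eq-var}, a comparison exceeds $\kappa/8$ with probability at most $1/100$ when $C_*$ is large. By Hoeffding's inequality, the group raises an alarm with probability at most $e^{-\ell_k/120}\le\{\gamma/(r(k+1))\}^5$. The sum over groups, rounds and monitors is less than $\gamma/4$. Together with Step 1, this proves validity.

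\medskip\noindent\textbf{Step 4: detection.} Now let round $k+2$ follow the change. Choose a cell $A_j$ and $x^*\in A_j$ such that $f=m_+(x^*)-m_-(x^*)$ satisfies $|f|\ge\kappa$. Consider the group containing this cell.

If $|f|\le50s$, then \eqref{eq-fine} applies on both sides of the change. As $m_+-m_-$ varies by at most $\kappa/8$ on $A_j$, we get $|\delta_j|\ge\kappa/2$.

If $|f|>50s$, then $\dist(f,\Pi\mathbb Z)>50s$ outside a set of values of $\Pi$ of probability at most $\gamma/4$. This is immediate when $|f|\le\Pi_0/2$. Otherwise $f/\Pi$ is uniform on an interval of length at least $1/4$, and it lies within $50s/\Pi_0$ of an integer with probability at most $900s/\Pi_0\le\gamma/4$. Outside this set, \eqref{eq-pilot} and \eqref{eq-rough} show that the post-change $\theta_{i,j}$ have a common sign and modulus at least $28s$. Again $|\delta_j|\ge\kappa/2$.

The Paley--Zygmund inequality gives $|\sum_j\chi_{l,j}\delta_j|\ge|\delta|/2$ with probability at least $3/16$. By \eqref{eq-var}, the deviation from this conditional mean is less than $|\delta|/4$ with probability at least $0.99$. Each comparison therefore exceeds $\kappa/8$ with probability at least $1/6$. The alarm condition then fails with probability at most $e^{-\ell_k/120}\le\gamma/4$.

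\medskip\noindent\textbf{Step 5: the delay.} The pilot has length at most $C(N+N^2/K)\log(Na/\gamma)$. We have
\[
(N+N^2/K)\log(a/\gamma)\le C\tau_1\log(1/\gamma)\le C\Delta_0 .
\]
Also $N\log N\le\Delta_0$, because $\tau_1\ge N$ and $\tau_2(1+\log R)\ge N(N/R+\log R)\ge N\log N$. By Assumption~\ref{as-snr}, the pilot ends by time $\Delta/2$.

Take the monitor that attains the minimum defining $\epsilon(\Delta)$. Its first round takes time at most $C\epsilon(\Delta)$, which is at most $\Delta/2$ by \eqref{eq-sublinear}. Let $k\ge1$ be its last round completed by time $\Delta$. Every round is longer than $\Delta_0$, so $k\le\Delta/\Delta_0$. Round $k+2$ follows the change. Outside the four exceptional events above, each of probability at most $\gamma/4$,
\[
0<\widehat t-\Delta\le2n(\ell_{k+1}+\ell_{k+2})\le C\tau\Bigl(\log r+\log\frac{\Delta}{\gamma\Delta_0}\Bigr)=C\epsilon(\Delta).\qedhere
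\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
We use Lemma~\ref{lem-mix} and its constants $c_1,C_1$.

(i) Since $\epsilon(2T)\le2\epsilon(T)$, it suffices to obtain a delay exceeding $n=\lfloor c\,\epsilon(T)\rfloor$. If $n=0$, this follows from validity. Otherwise put $x=T/\Delta_0$, $M=\lfloor2T/n\rfloor$ and $\lambda=\log(M/\gamma)$. By \eqref{eq-sublinear}, $M\ge\sqrt x/(2c)$. For small $c$ this gives $\lambda\ge\max\{C_1,9,\frac12\log(x/\gamma)\}$, and hence $n\le2c\,\D(\lambda)\le c_1\D(\lambda)$.

At least $M/4$ integers $k<M$ satisfy $kn\in[T,2T]$. The events $E_k=\{kn<\widehat t\le(k+1)n\}$ are disjoint, so one such $k$ has $\PP_0(E_k)\le4\gamma/M=4e^{-\lambda}$. The Cauchy--Schwarz inequality gives $\PP^{(k)}(E_k)\le2e^{-\lambda/4}\le1/4$. Also $\PP^{(k)}(\widehat t\le kn)\le\gamma\le1/4$. Some component of the mixture $\PP^{(k)}$ therefore has the required property.

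(ii) Take $\lambda=\log(1/\gamma)$, $M=2$ and $n=\Delta$. Then $\PP^{(1)}(\widehat t\le2\Delta)\le(e^{\lambda/2}\gamma)^{1/2}=\gamma^{1/4}$.

(iii) Use the laws from Step 1 of the proof of Lemma~\ref{lem-mix}, with $P_*+\nu_1$ before the change and $P_*$ after it. Compare this with the stream that always follows $P_*$. The likelihood ratio of the entire output sequence depends only on the first $\Delta$ outputs. By \eqref{eq-twopoint}, its second moment is at most $e^{C\Delta/\tau_1}\le\gamma^{-1/2}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-adapt}]
Put $\ell=\log(1/\gamma)$. In the stated range, $\Delta_0\asymp\epsilon(\Delta)\asymp\alpha^{-2}\kappa^{-2-2d}\ell^2$, so Assumption~\ref{as-snr} holds.

Take tensor products of a compactly supported Lipschitz orthonormal wavelet \citep{Daub}. After rescaling, for each small dyadic $h$ we obtain of order $h^{-d}$ functions $f_{h,j}$ supported in $[0,1]^d$. They are $1$-Lipschitz and orthogonal across all $(h,j)$, with $\|f_{h,j}\|_\infty=\kappa_h\asymp h$ and $\|f_{h,j}\|_2^2\asymp h^{2+d}$. Keep the values of $h$ with $\kappa_h\in[\gamma^2,\gamma]$. Their number has order $\ell$.

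Let $w=\gamma^{1/2}$ and $y^2=\varsigma^2\log(1/w)$, with $\varsigma$ as in \eqref{eq-subg}. Under $\PP_0$, let $X$ be uniform and let $Y$ independently equal $\pm y$ with probability $w/2$ each, and $0$ otherwise. The alternative $(h,j)$ moves conditional mass $f_{h,j}(x)/(2y)$ from $-y$ to $y$.

Let $q_t(z\mid\cdot)\in[e^{-\alpha},e^\alpha]$ be the density of the $t$-th channel with respect to its null output law, given the past. The one-step likelihood ratio is $1+g_{t,h,j}$, where
\[
g_{t,h,j}=\frac1{2y}\int f_{h,j}(x)\{q_t(Z_t\mid x,y)-q_t(Z_t\mid x,-y)\}\,dx\in[-1/2,1/2].
\]
Bessel's inequality gives $\sum_{h,j}h^{-2-d}g_{t,h,j}^2\le C\alpha^2/\ell$. So some $(h,j)$ satisfies
\[
\sum_{T<t\le2T}\E_0g_{t,h,j}^2\le CT\alpha^2h^{2+2d}/\ell^2 .
\]
Put $n=\lfloor c\alpha^{-2}h^{-2-2d}\ell^3\rfloor\le T/2$. For small $c$, some window $(\Delta,\Delta+n]\subset(T,2T]$ contributes at most $\ell/4$ to this sum. Let $\PP$ switch to the alternative $(h,j)$ after time $\Delta$.

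As $-\log(1+g)\le-g+g^2$ for $|g|\le1/2$, the first $\Delta+n$ outputs satisfy $\mathrm{KL}(\PP_0\,\|\,\PP)\le\ell/4$. The event $\{\widehat t>\Delta+n\}$ has $\PP_0$-probability at least $3/4$. If its $\PP$-probability were at most $\gamma$, the divergence would be at least $3\ell/4-\log2$, a contradiction.
\end{proof}

\section{Auxiliary lemmas}

\subsection{Channels and matrices}

\begin{lemma}\label{lem-channel}
The channel of Definition~\ref{def-channel} is $\alpha$-LDP, and
\[
\E[Z(j)\mid U]=\varphi(U)\mathbf 1_{E_j}(U),\qquad \E[Z(j)^2\mid U]\le4\varphi(U)^2\mathbf 1_{E_j}(U)+11\Phi^2/K .
\]
\end{lemma}

\begin{proof}
For $\alpha<\infty$, compare the law of the bits with their law when nothing is marked. For every input, the density lies in $[(1+e^{-\alpha})/2,(1+e^\alpha)/2]$. The endpoints have ratio $e^\alpha$, which proves privacy.

The variable $(b_{j,v}-b_\alpha)/(1/2-b_\alpha)$ has mean $0$ and variance $4/K$ for an unmarked label. For a marked label it has mean $1$ and variance $1+4/K$. The claims follow from $\sum_vv^2=8\Phi^2/3$, and from $2v^2\cdot\varphi(U)/v\le4\varphi(U)^2$ for the label that may be marked.
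\end{proof}

\begin{lemma}\label{lem-score}
Let $Q$ be an $\alpha$-LDP channel and $P$ a law. Let $\nu\ll P$ be a signed measure of total mass zero, whose positive part has mass $\|\nu\|$. Under $QP$, the score $g=d(Q\nu)/d(QP)$ has mean zero and satisfies
\[
|g|\le\min\Bigl\{\Bigl\|\frac{d\nu}{dP}\Bigr\|_\infty,\ (K+1)\|\nu\|\Bigr\},\qquad
\E g^2\le\min\Bigl\{\int\Bigl(\frac{d\nu}{dP}\Bigr)^2dP,\ 2K\|\nu\|^2\Bigr\}.
\]
\end{lemma}

\begin{proof}
The score is the conditional expectation of $d\nu/dP$ given the output. This gives the first bound in each minimum. Write $\nu=\|\nu\|(P_+-P_-)$ with probability measures $P_\pm$. By privacy,
\[
QP_+-QP_-\le(1-e^{-\alpha})QP_+\le(e^\alpha-1)QP,
\]
and likewise with the signs exchanged. Hence $|g|\le(e^\alpha-1)\|\nu\|$ and $\E|g|\le2(1-e^{-\alpha})\|\nu\|$. Multiply these bounds, and note that $e^\alpha-1\le K+1$.
\end{proof}

\begin{lemma}\label{lem-matrix}
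Let $A,S$ be positive semidefinite matrices with $S\preceq A+\omega I$, where $\omega>0$. At most $2\omega\tr(A+S)$ entries of $S$ exceed $1+\max_jA_{jj}$.
\end{lemma}

\begin{proof}
Put $U_1=A^{1/2}(A+\omega I)^{-1}S^{1/2}$ and $U_2=\sqrt\omega(A+\omega I)^{-1}S^{1/2}$. Then $U_1^\top U_1+U_2^\top U_2\preceq I$ and $S^{1/2}=A^{1/2}U_1+\sqrt\omega\,U_2$. Thus
\[
S=A^{1/2}U_1U_1^\top A^{1/2}+\sqrt\omega\,(A^{1/2}U_1U_2^\top+U_2S^{1/2}).
\]
The entries of the first term are at most $\max_jA_{jj}$. The squared Frobenius norm of the second is at most $2\omega\tr(A+S)$.
\end{proof}

\subsection{Least favourable mixtures}

\begin{lemma}\label{lem-mix}
There are $c_1,C_1>0$, depending only on $d$, with the following property. Suppose that $\alpha\le1$ or $\kappa\le\sigma$. Let $\lambda\ge C_1$, and let $n,M$ be integers with $1\le n\le c_1\D(\lambda)$ and $2\le M\le e^\lambda$. Then there are a mixture $\PP_0$ over $\mathcal P_\infty$ and mixtures $\PP^{(k)}$ over $\mathcal P_{kn}$, $1\le k<M$, such that
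\[
\E_0\overline L^{\,2}\le e^{\lambda/2}
\]
for every $k$ and every $\alpha$-LDP mechanism. Here $\overline L$ is the likelihood ratio of $\PP^{(k)}$ to $\PP_0$ for the first $(k+1)n$ outputs. All regression functions involved are bounded by $2\kappa$.
\end{lemma}

\begin{proof}
Take $N=\max\{1,\lfloor\Lip/(4\kappa)\rfloor\}^d$ equal cubic cells, with side $h$ and centres $x_j$. On cell $j$ put $\psi(x)=1-2\|x-x_j\|_\infty/h$. If $N=1$, put $\psi=1$ instead. Let $X$ be uniform, let $J$ be its cell, and set $Y=\psi(X)V$, where the law of $V$ given $X$ depends only on $J$. Since $(X,Y)$ is generated from $(J,V)$ by a fixed kernel, we may regard $(J,V)$ as the input to the mechanism.

Assumption~\ref{as-setup} holds if, in each cell, $|\E V|\le2\kappa$ and $V-\E V$ is $\sigma$-sub-Gaussian. There is an absolute constant $C_0$ such that the latter follows from
\begin{equation}\label{eq-subg}
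\E\exp\{(V-v)^2/\varsigma^2\}\le2\ \text{ for some }v\in\mathbb R,\qquad\text{where }\varsigma=\sigma/C_0;
\end{equation}
see \citet[Proposition 2.5.2 and Lemma 2.6.8]{Ver}.

We choose constants in the following order: $\rho_0$ large, $\xi$ small, $c_1$ small and $C_1$ large. The generic constants $c,C$ below do not depend on the last three.

\medskip\noindent\textbf{Step 1: a simple null hypothesis.} We define a law $P_*$ of $(J,V)$, and perturbations $P_*+\nu_j$ that raise the mean of $V$ in cell $j$ from $0$ to $\kappa$.

If $\rho<1$, let $V=0$ under $P_*$, and let the perturbation set $V=\kappa$ in cell $j$. If $\rho\ge1$, let $V=\pm y$ with probability $w/2$ each, and $V=0$ otherwise. The perturbation then moves conditional mass $\kappa/(2y)$ from $-y$ to $y$. Here $(y,w)=(\sigma,1)$ if $\rho<\rho_0$ or $\tau_1\le2\tau_0$. In the remaining case, $w=\rho^{-0.01}$ and $y^2=\varsigma^2\log(1/w)$. These laws are admissible by Hoeffding's lemma and by \eqref{eq-subg}, respectively.

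Let $g_{t,j}$ be the score of $\nu_j$ for the channel used at time $t$. Let $\mathcal I_t$ be the conditional covariance matrix of these scores given the past, under $P_*$. Lemma~\ref{lem-score} gives
\begin{equation}\label{eq-twopoint}
(\mathcal I_t)_{jj}\le C/\tau_1,\qquad\text{and}\qquad \|\mathcal I_t\|_{\mathrm{op}}\le\frac{\kappa^2}{Nwy^2}\le\frac{C}{w\tau_0}\quad\text{if }\rho\ge1 .
\end{equation}
The second bound holds because the $\nu_j$ have disjoint supports. It implies the first when $\rho\ge1$ and $\tau_1\le2\tau_0$. In all other cases,
\begin{equation}\label{eq-private}
\tau_1\le CN^2(1+\rho^2a)/K,
\end{equation}
where for $\rho<1$ we use $\alpha\le1$. The first bound then follows from $(\mathcal I_t)_{jj}\le2K\|\nu_j\|^2$.

Let $\PP_0$ use $P_*$ throughout, and let $\PP^{(k)}$ perturb a uniformly chosen cell after time $kn$. The likelihood ratio for a given cell is the martingale $\prod_t(1+g_{t,j})$. Its second moment is at most $e^{Cn/\tau_1}$. This proves the lemma if $\D(\lambda)\le2\tau_1\lambda/\xi$. We therefore assume the opposite inequality. It implies $\log N\ge\lambda/\xi$, and so
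\[
M\le N^\xi,\qquad e^{n/\tau_1}\le N^\xi,\qquad N\ge e^{C_1}.
\]
Call a quantity \emph{moderate} if its modulus is at most $CN^{C\xi}$, and \emph{negligible} if its modulus is at most $CN^{-c+C\xi}$. All such bounds will be uniform over cells. Only finitely many occur, so our choice of constants makes each negligible quantity as small as we need.

If $\rho\ge1$, orthogonality of martingale increments and \eqref{eq-twopoint} give
\[
\E_0\overline L^{\,2}-1\le\frac{Cn}{Nw\tau_0}\,e^{Cn/\tau_1}.
\]
This is a moderate multiple of $\tau_1/(Nw\tau_0)$. That ratio is at most $2/N$ if $\tau_1\le2\tau_0$, and at most $Ca/(wK)$ otherwise. The latter is negligible if $K\ge\sqrt N$ and $\rho\le N^2$. It remains to treat the case in which \eqref{eq-private} holds and
\begin{equation}\label{eq-case}
K<\sqrt N\quad\text{or}\quad\rho>N^2 .
\end{equation}
If $\rho<\rho_0$, we have in addition
\begin{equation}\label{eq-smallrho}
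\D(\lambda)\le C\tau_2\lambda,\qquad\text{and hence}\qquad 1/\xi\le C\tau_2/\tau_1\le C(1+\rho^2\log N).
\end{equation}
Indeed, $R\le2$ when $\rho<1$, while \eqref{eq-private} gives $\tau_1\log N\le C\tau_2$ when $1\le\rho<\rho_0$.

\medskip\noindent\textbf{Step 2: a composite null hypothesis.} We now redefine the laws. Choose weights $w_o$ and heights $y_o$ at three levels $o\in\{0,1,2\}$. If $\rho\ge\rho_0$, put
\[
(w_0,w_1,w_2)=\tfrac1{50}\bigl(1,\ \rho^{-0.01},\ (\rho N)^{-0.01}\bigr),\qquad y_o^2=\varsigma^2\log\{1/(12w_o)\}.
\]
If $\rho<\rho_0$, put
\[
w_0=w_1=w_2=w=N^{-0.01},\qquad y_0=y_1=\kappa/(1-7w),\qquad y_2^2=\tfrac14\varsigma^2\log\{1/(7w)\}.
\]
In the second case $y_2\ge y_1$ by \eqref{eq-smallrho}. Write $[y]$ for the point mass at $y$. For $v\in\mathbb R^{3\times N}$, let the law of $V$ in cell $j$ be
\[
[0]+\sum_ow_o\bigl([y_o]+[-y_o]-2[0]\bigr)+\sum_ov_{o,j}\frac{\kappa}{y_o}\bigl([y_o]-[0]\bigr).
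\]
Its mean is $\kappa\sum_ov_{o,j}$. We use only vectors with entries of modulus at most $b=N^{-0.48}$, to which $1$ may be added at level $1$ in at most two cells. For large $\rho_0$ and $N$ these give probability measures satisfying \eqref{eq-subg}. In the first case, the mass at $\pm y_o$ is at most $4w_o$. In the second, one atom has mass at least $1-7w$ and all atoms lie within $2y_2$ of it.

Divide time into $M$ windows of length $n$, and extend the last one indefinitely. A parameter $\vartheta\in\mathbb R^{M\times3\times N}$ specifies $v$ in each window. Let
\[
\Theta=\Bigl\{\vartheta:\ \text{for each }j,\ \textstyle\sum_o\vartheta_{l,o,j}\text{ does not depend on the window }l\Bigr\}.
\]
Let $\pi$ be the density on $\Theta$ proportional to $\exp\{-|\vartheta|^2/(2\eta^2)\}\mathbf 1\{\|\vartheta\|_\infty\le b\}$, where $\eta=N^{-0.49}$.

Fix $k$. For $v\in\mathbb R^N$, let $v_o^-$ be the parameter equal to $v$ at level $o$ in windows $1,\dots,k$, and zero elsewhere. Define $v_o^+$ in the same way for windows $k+1,\dots,M$. Let $e_j$ be $v_1^+$ for the $j$-th unit vector $v$.

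For $\delta\in\{0,e_j,e_j+e_{j'}\}$ with $j\ne j'$, let $\PP_\delta$ be the law with parameter $\vartheta+\delta$, where $\vartheta\sim\pi$. Then $\PP_0$ is a mixture over $\mathcal P_\infty$ that does not depend on $k$. Moreover, $\PP^{(k)}=N^{-1}\sum_j\PP_{e_j}$ is a mixture over $\mathcal P_{kn}$. Let $L_\delta=d\PP_\delta/d\PP_0$ on the first $(k+1)n$ outputs, abbreviated to $L_j$ or $L_{jj'}$.

\medskip\noindent\textbf{Step 3: scores and information.} Relative to the parameter $0$, the likelihood of the outputs is
\[
\ell(\vartheta)=\prod_{t\le(k+1)n}(1+\langle g_t,\vartheta\rangle).
\]
The score vector $g_t$ is supported on the window containing $t$. Lemma~\ref{lem-score} gives
\begin{equation}\label{eq-beta}
\sup_{\|\vartheta\|_\infty\le b}|\langle g_t,\vartheta\rangle|\le\beta,\qquad \|g_t\|_\infty\le\beta,\qquad\text{where }\beta=CN^{-0.47}(1+\rho)^{-1/4}.
\end{equation}
The first bound uses $\kappa/(y_ow_o)\le CN^{0.01}(1+\rho)^{-0.99}$. The same inequality gives the second bound if $\rho>N^2$. Otherwise, by \eqref{eq-case}, the second bound follows from $(K+1)\kappa/(Ny_o)\le CN^{-1/2}/(1+\rho)$.

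Let $\mathcal I_t$ be the conditional covariance of $g_t$ under the parameter $0$. By Lemma~\ref{lem-score} and \eqref{eq-private}, its diagonal entries at levels $0$, $1$ and $2$ are at most
\begin{equation}\label{eq-info}
Ca/\tau_1,\qquad C/\tau_1,\qquad C/\tau_2,
\end{equation}
respectively. If $\rho\ge\rho_0$, its level $0$ block also has operator norm at most $C/\tau_0$.

Under $\PP_0$, the ratio $L_\delta$ is the conditional mean of $\ell(\vartheta+\delta)/\ell(\vartheta)$ given the outputs. Given $\vartheta$ and the past, each post-change factor of the latter is $1$ plus a centred term. This term has modulus at most $C\beta$ and variance at most $C/\tau_1$. Jensen's inequality therefore gives
\begin{equation}\label{eq-moments}
\max\{\E_0L_\delta^4,\ \E_0L_\delta^{-1}\}\le e^{Cn/\tau_1},
\end{equation}
which is moderate. By the Cauchy--Schwarz inequality, an output event of negligible $\PP_\delta$-probability has negligible $\PP_0$-probability.

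Put $H=\sum_tg_tg_t^\top$ and $\overline H=\sum_t\mathcal I_t$, and write $H[u]=u^\top Hu$. Let $\mathcal E$ be the event that every entry of $H-\overline H$ has modulus at most $N^{-1/4}$. We claim that $\PP_0(\mathcal E^c)$ is negligible.

Given $\vartheta$, each entry is a martingale plus a drift of modulus at most $C\beta an/\tau_1$. This drift is a moderate multiple of $N^{-0.47}$. The martingale has increments bounded by $2\beta^2$. Its predictable variation is at most $v_*=C\beta^2an/\tau_1$, a moderate multiple of $N^{-0.94}$. By the inequality of \citet{Freedman}, its modulus exceeds $z=N^{-1/4}/2$ with probability at most $2\exp\{-z^2/(2v_*+4\beta^2z)\}$. A union bound over the entries proves the claim.

\medskip\noindent\textbf{Step 4: an approximate factorisation.} Define a positive semidefinite $N\times N$ matrix $S$ by
\begin{equation}\label{eq-S}
S[v]=\min_{u\in\Theta}\bigl\{H[v_1^++u]+|u|^2/\eta^2\bigr\}.
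\end{equation}
We show that for each $j\ne j'$, outside an event of negligible $\PP_0$-probability,
\begin{equation}\label{eq-factor}
L_jL_{j'}\le64\,e^{S_{jj'}}L_{jj'} .
\end{equation}

\noindent\textbf{Step 4.1.} Let $\vartheta^i$ be the part of $\vartheta$ belonging to cell $i$. By \eqref{eq-info}, $\overline H[\vartheta^i]\le\zeta:=Cb^2aMn/\tau_1$. Changing the sign of $\vartheta^i$ preserves $\pi$. By the chain rule and \eqref{eq-beta}, it changes the output law at $\vartheta+\delta$ by at most $8\zeta$ in Kullback--Leibler divergence. By Pinsker's inequality, the change in total variation is at most $2\sqrt\zeta$.

For $i\ne i'$, the quantity $\langle\vartheta^i,\overline H\vartheta^{i'}\rangle$ is bounded by $\zeta$, and for fixed outputs it is odd in $\vartheta^i$. Its mean under $\PP_\delta$ is therefore at most $2\zeta^{3/2}$. Thus
\[
\beta^2\,\E_\delta H[\vartheta]\le2\beta^2\,\E_\delta\overline H[\vartheta]\le C\beta^2(N\zeta+N^2\zeta^{3/2}),
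\]
which is a moderate multiple of $N^{-0.38}$. Also $\pi(\|\vartheta\|_\infty>b/2)$ is negligible, since each coordinate of the untruncated Gaussian has variance at most $\eta^2$. Consider the output-dependent set
\[
\Gamma=\{\vartheta\in\Theta:\ \|\vartheta\|_\infty\le b/2,\ \beta^2H[\vartheta]\le N^{-0.1}\}.
\]
By Markov's inequality and \eqref{eq-moments}, outside an event of negligible $\PP_0$-probability, the posterior probability of $\Gamma$ is at least $1/2$ under both $\PP_0$ and $\PP_\delta$.

\medskip\noindent\textbf{Step 4.2.} Fix outputs for which this holds and $\mathcal E$ occurs. Write $\delta=v_1^+$, and let $u$ be the minimiser in \eqref{eq-S}. It is linear in $v$. The quantity $S[v]\le H[\delta]$ is moderate, so $|u|\le\eta S[v]^{1/2}\le b/2$. Moreover, $H[u]\le4H[\delta]$.

Suppose that $\vartheta\in\Gamma$ or $\vartheta+u\in\Gamma$. Then both points lie in the support of $\pi$, and $\beta^2H[\vartheta]$ is negligible. Put $p_t=\langle g_t,\vartheta\rangle$ and $q_t=\langle g_t,\delta+u\rangle$, so that $|p_t|\le\beta$ and $|q_t|\le3\beta$. Taylor's theorem gives
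\[
\log\frac{1+p_t+q_t}{1+p_t}=q_t-p_tq_t-\frac{q_t^2}2+O\bigl(|q_t|(p_t^2+q_t^2)\bigr).
\]
The remainders sum to at most $C\beta\{(H[\vartheta]S[v])^{1/2}+S[v]\}$, which is negligible. The normal equations for $u$ give $\sum_tp_tq_t+\langle u,\vartheta\rangle/\eta^2=0$. Consequently
\[
\frac{\pi(\vartheta+u)\,\ell(\vartheta+u+\delta)}{\pi(\vartheta)\,\ell(\vartheta)}\in\Bigl[\tfrac12\widehat L_\delta,\ 2\widehat L_\delta\Bigr],
\qquad\text{where }\widehat L_\delta=\exp\Bigl(\sum_tq_t-\tfrac12S[v]\Bigr).
\]
The quantity $\widehat L_\delta$ does not depend on $\vartheta$. Multiply through by the denominator. Integrating over $\Gamma$ gives $L_\delta\ge\widehat L_\delta/4$, and integrating over $\Gamma-u$ gives $L_\delta\le4\widehat L_\delta$. Since $\sum_tq_t$ is linear in $v$, we have $\widehat L_j\widehat L_{j'}=e^{S_{jj'}}\widehat L_{jj'}$. This proves \eqref{eq-factor}.

\medskip\noindent\textbf{Step 5: bounds on $S$.} Define $N\times N$ matrices by $H_o^\pm[v]=H[v_o^\pm]$ and
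\[
G[v]=\min\bigl\{H[v_1^-+u]+|u|^2/\eta^2:\ u\in\Theta,\ u=0\text{ in windows }k+1,\dots,M\bigr\}.
\]
The matrix $G$ depends only on the first $kn$ outputs. Put $\omega=2M/\eta^2$, and note that $\omega/N$ is negligible. The choices $u=0$ and $u=v_o^\pm-v_1^\pm$ give
\begin{equation}\label{eq-order}
S\preceq H_1^+,\qquad G\preceq H_1^-,\qquad S\preceq H_2^++\omega I,\qquad G\preceq H_o^-+\omega I\quad(o=0,2).
\end{equation}
Let $u'$ be the minimiser defining $G[v]$. The choice $u=-(v_1^-+v_1^+)-u'$ in \eqref{eq-S} gives
\begin{equation}\label{eq-SG}
S\preceq2G+\omega I .
\end{equation}

Put $D=Cn/\tau_2+2$, so that $e^D$ is moderate. On $\mathcal E$, all entries of $S$ and $G$ are moderate, and the diagonal entries of $H_2^+$ are at most $D-1$. By Lemma~\ref{lem-matrix}, the proportion of pairs $(j,j')$ with $S_{jj'}>D$ is then negligible.

Suppose also that $\rho\ge\rho_0$ and $R\ge2$, so that $N\tau_0\ge R\tau_2/2$. On $\mathcal E$ we have
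\[
\|G\|_{\mathrm{op}}\le\|H_0^-\|_{\mathrm{op}}+\omega\le M(Cn/\tau_0+N^{3/4})+\omega,\qquad \tr H_2^-\le NMD .
\]
By \eqref{eq-order}, $\tr G^2\le\|G\|_{\mathrm{op}}\tr H_2^-+\omega\tr G$. Hence, on $\mathcal E$,
\begin{equation}\label{eq-frob}
N^{-2}\tr G^2\le F,
\end{equation}
where $F$ is deterministic and equals $CM^2D^2/R$ plus a negligible term.

\medskip\noindent\textbf{Step 6: the second moment.} We have $\overline L^{\,2}=N^{-2}\sum_{j,j'}L_jL_{j'}$. Call a pair \emph{good} if $j\neq j'$, $\mathcal E$ occurs, \eqref{eq-factor} holds and $S_{jj'}\le D$. The expected proportion of other pairs is negligible. By \eqref{eq-moments} and the Cauchy--Schwarz inequality, so is their contribution to $\E_0\overline L^{\,2}$. Since $\E_0L_{jj'}=1$,
\[
\E_0\overline L^{\,2}\le64e^D+1 .
\]
If $\rho<\rho_0$ or $\log R\le4\lambda$, then \eqref{eq-smallrho} or \eqref{eq-D} gives $D\le Cc_1\lambda+2$, and the lemma follows.

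Finally, suppose that $\rho\ge\rho_0$ and $\log R>4\lambda$. Good pairs with $S_{jj'}\le1$ contribute at most $64e$. Put $\mathsf L=\mathrm{diag}(L_1,\dots,L_N)$. The sum of $L_jL_{j'}$ over the remaining good pairs is zero outside $\mathcal E$. On $\mathcal E$ it is at most
\[
\sum_{j,j'}L_jL_{j'}S_{jj'}^2=\tr(\mathsf LS\mathsf LS)\le4\sum_{j,j'}L_jL_{j'}G_{jj'}^2+\omega\tr\{\mathsf L^2(2G+S)\},
\]
where we applied \eqref{eq-SG} twice. Divide by $N^2$ and take expectations over $\mathcal E$. The last term gives a moderate multiple of $\omega/N$, which is negligible. The pairs in the first sum that are not good also contribute a negligible amount, since the entries of $G$ are moderate.

For the good pairs we use \eqref{eq-factor} and \eqref{eq-frob}. The laws $\PP_0$ and $\PP_{e_j+e_{j'}}$ agree on the first $kn$ outputs, which determine $G$. Thus $\E_0[L_{jj'}\mid G]=1$, and these pairs contribute at most
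\[
256\,e^DN^{-2}\sum_{j\ne j'}\E_0\bigl[L_{jj'}G_{jj'}^2\mathbf 1\{\tr G^2\le N^2F\}\bigr]\le256\,e^DF .
\]
Altogether, $\E_0\overline L^{\,2}\le C+CM^2D^2e^D/R$. Here $M^2\le e^{2\lambda}\le R^{1/2}$ and $D\le Cc_1\log R+2$. For small $c_1$ the second moment is therefore at most $C\le e^{\lambda/2}$.
\end{proof}

\end{document}
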